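\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\id}{\mathrm{id}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\title{\bf Monotone speed for the weakly self-avoiding walk on $\Z$:\\
a dynamic programming approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Greven and den Hollander proved in 1993 that the weakly self-avoiding walk on $\Z$
has a deterministic speed, and conjectured that this speed increases with the
strength of the repulsion. We prove the conjecture: the derivative of the speed is
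positive at every positive value of the repulsion. The same holds for a walk with
an arbitrary drift, and for a class of energies that contains the sums of $p$-th
powers of the local times, $1<p\le 2$. The proof consists of two backward
inductions followed by a passage to the limit. The first propagates the convexity
of a value function. The second uses this convexity to propagate a two-sided
gradient bound along the Markov chain of edge crossings, which is not
stochastically monotone.
\end{abstract}

\noindent{\em 2020 AMS Classification.} Primary: 60K35, 82B41; secondary: 60E15, 60F10, 82D60.

\section{Introduction}

The purpose of this paper is to prove that a one-dimensional polymer stretches
when its self-repulsion is increased. We do so by propagating convexity through a
backward dynamic programming principle, a method developed by Pag\`es~\cite{Pag} to
compare martingale diffusions in the convex order.

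We begin with the model. Let $(S_n)_{n\ge0}$ be the simple symmetric random walk
on $\Z$ started at $0$, and let $\ell_n(x)=\#\{0\le k\le n: S_k=x\}$ be its local
times. The {\em weakly self-avoiding walk}, or Domb--Joyce model~\cite{DJ}, with
repulsion $\beta>0$ is obtained by weighting each $n$-step path by $e^{-\beta H_n}$, where
\[
H_n=\#\{(k,l): 0\le k,l\le n,\ k\neq l,\ S_k=S_l\}=\sum_{x\in\Z}\ell_n(x)\big(\ell_n(x)-1\big).
\]
Bolthausen~\cite{Bol} showed that the walk is ballistic for small $\beta$. Greven
and den Hollander~\cite{GH} proved that, for every $\beta>0$, $|S_n|/n$ converges in
probability to a constant $\theta(\beta)\in(0,1)$. They expressed it through the top
eigenvalue of an infinite matrix and showed that it is analytic in $\beta$.
K\"onig~\cite{Kon} obtained a central limit theorem, and van der Hofstad and den
Hollander~\cite{HH} showed that $\theta(\beta)$ behaves like a multiple of
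$\beta^{1/3}$ as $\beta\to0$. For walks with a drift and general repulsive energies
we refer to Ioffe and Velenik~\cite{IV}.

It was conjectured in~\cite{GH} that $\theta$ is increasing. The question is
recorded as open in the lecture notes of den Hollander~\cite[Chapter~3]{Hol} and of
Bauerschmidt, Duminil-Copin, Goodman and Slade~\cite[Section~1]{BDGS}; see also the
survey~\cite{HK}. The closest result known to us is due to Liu~\cite{Liu}, who proved
strict monotonicity for a {\em continuous time} version of the model, by means of a
transfer operator and stochastic dominance. The original model has an additional
difficulty. The numbers of crossings of successive edges form a Markov chain that
fails to be stochastically monotone for every $\beta>0$: many crossings of one edge
discourage crossings of the next (see Section~\ref{sec:counter}).

From~\cite{Pag} we take the following scheme. A shape property is propagated
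backward over a finite horizon, it is used to justify a one-step comparison, and the
resulting inequalities are carried to the limit. The convex order itself plays no
role here, and our one-step comparisons are made in the likelihood ratio order.
(This order is combined with log-concavity and backward induction in other settings,
for instance by Yu~\cite{Yu} for bandits.) The argument has three steps.

\smallskip
-- We show that the free energy of the polymer in a strip is a convex function of
the number of crossings of the edge at its boundary. Hence the top eigenvector of
the transfer matrix is log-concave.

\smallskip
-- We use this to compare two consecutive rows of the transition matrix $P$ of the
crossing chain, in both directions. It follows that the map $f\mapsto \id+Pf$
preserves the bounds
\begin{equation}\label{eq:intro}
0\le f(j)-f(j-1)\le \frac1{1-e^{-2\beta j}},\qquad j\ge1 .
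\end{equation}
Only the lower bound is needed in the end. The upper bound is what makes the
induction close.

\smallskip
-- We let the horizon go to infinity. The lower bound then says that one more
crossing of an edge increases the expected total length of the polymer, and the
derivative of the speed becomes the covariance of two increasing functions.

\medskip
Section~\ref{sec:main} contains the main theorem and introduces the transfer matrix.
Convexity is propagated in Section~\ref{sec:convex} and the bounds~\eqref{eq:intro}
in Section~\ref{sec:gradient}, where the proof is completed and two applications
are given. The appendix gives a short proof of the law of large numbers in the
generality that we need.

\medskip
\noindent{\sc Notation:} $\bullet$ $\N=\{0,1,2,\dots\}$, and $\id$ is the identity
function on $\N$. We set $\binom nk=0$ when $0\le n<k$.

\noindent$\bullet$ A positive sequence $(v_j)_{j\in\N}$ is {\em log-concave} if
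$v_j^2\ge v_{j-1}v_{j+1}$ for $j\ge1$. Then $j\mapsto v_{j+k}/v_j$ is non-increasing
for every $k\in\N$.

\noindent$\bullet$ We use the following standard fact on the likelihood ratio order.
\begin{quote}
(LR) Let $\mu,\nu$ be probability measures on $\N$, with $\mu$ positive. If
$j\mapsto\nu(j)/\mu(j)$ is non-increasing, then $\nu(f)\le\mu(f)$ for every
non-decreasing $f:\N\to\R$.
\end{quote}

\section{Monotonicity of the speed}\label{sec:main}

\subsection{Main result}

We consider energies $H_n=\sum_{x\in\Z}\varphi(\ell_n(x))$, where $\varphi(0)=0$ and
\begin{equation}\label{eq:A}
\left\{\begin{array}{ll}
(i)&\varphi\in\mathcal C^2([1,+\infty)),\quad \varphi(1)=0,\quad\varphi'(1)\ge0,\quad\varphi''>0,\\[2pt]
(ii)&\varphi''\text{ is non-increasing and }x\mapsto x\varphi''(x)\text{ is non-decreasing.}
\end{array}\right.
\end{equation}
The Domb--Joyce model corresponds to $\varphi(x)=x^2-x$. Other examples are
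$x^p-x$ with $1<p\le2$, and $x\log x$. For $\beta>0$ and $h\ge0$, the polymer measure is
\[
d\Q_n^{\beta,h}=\frac{e^{-\beta H_n+hS_n}}{\E\, e^{-\beta H_n+hS_n}}\,d\P .
\]

\begin{Thm}\label{thm:main}
Assume~\eqref{eq:A}. There is a real-analytic function
$\theta:(0,+\infty)\times\R\to(0,1)$ such that, for every $\beta>0$ and $h\ge0$, the
following hold.

\smallskip
\noindent$(a)$ {\em Law of large numbers:} for every $\varepsilon>0$,
$\;\Q_n^{\beta,h}\big(\big||S_n|/n-\theta(\beta,h)\big|>\varepsilon\big)\to0$ as $n\to+\infty$.

\smallskip
\noindent$(b)$ {\em Strict monotonicity:} $\;\partial_\beta\theta(\beta,h)>0$.
\end{Thm}

\noindent{\bf Remarks.} $\bullet$ The new statement is $(b)$. The conjecture of Greven
and den Hollander is the case $\varphi(x)=x^2-x$, $h=0$.

\smallskip
\noindent$\bullet$ The factor $e^{hS_n}$ amounts to giving the underlying walk the
drift $\tanh h$. Negative drifts are covered by symmetry.

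\smallskip
\noindent$\bullet$ Adding a linear function to $\varphi$ does not change
$\Q^{\beta,h}_n$. So the theorem applies to the energies $\sum_x\ell_n(x)^p$,
$1<p\le2$. We make no claim for $p>2$ or for walks with longer steps.

\medskip
We record some consequences of~\eqref{eq:A}. The function $\varphi$ is non-negative
and convex on $\N$, with $\varphi(2)>0$, and it grows at most quadratically. Since
$(x\varphi'-\varphi)'=x\varphi''\ge\varphi''(1)>0$ and $\varphi'(1)-\varphi(1)\ge0$,
\begin{equation}\label{eq:ratio}
x\mapsto\varphi(x)/x\ \text{ is strictly increasing on $[1,+\infty)$ and tends to $+\infty$.}
\end{equation}

\subsection{The transfer matrix}\label{sec:matrix}

For $r\in\R$ and $\beta>0$, set
\[
w(n)=2^{-(n+1)}e^{r(n+1)-\beta\varphi(n+1)},\qquad
A(i,j)=\binom{i+j}{i}w(i+j),\qquad n,i,j\in\N .
\]
In the Domb--Joyce case this is the matrix of~\cite{GH,HH}, up to a shift of the
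indices and of $r$. One should think of $i$ and $j$ as the numbers of backward
crossings of the two edges adjacent to a site, whose local time is then $i+j+1$.
The sequence $w$ is log-concave.

By~\eqref{eq:ratio}, $w$ decays faster than any exponential, locally uniformly in
$(r,\beta)$. Hence $A$ is a symmetric Hilbert--Schmidt operator on $\ell^2(\N)$, with
positive entries, and it depends analytically on $(r,\beta)$. By the Perron--Frobenius
theorem, $\lambda=\|A\|$ is a simple eigenvalue with a positive unit eigenvector
$\tau$, and $\lambda^{-N}A^N$ converges in norm to the orthogonal projection onto
$\R\tau$. By perturbation theory~\cite{Kat}, $\lambda$ and $\tau\in\ell^2(\N)$ are
analytic in $(r,\beta)$.

The {\em crossing chain} is the Markov chain on $\N$ with transition matrix
\[
P(i,j)=\frac{A(i,j)\tau_j}{\lambda\tau_i}.
\]
It is reversible with respect to $\pi(i)=\tau_i^2$, and $P^Nf\to\pi(f)$ in $L^2(\pi)$,
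hence pointwise, for every $f\in L^2(\pi)$. Let $(M_0,M_1)$ be a pair with law
$\tau_iA(i,j)\tau_j/\lambda$, and let $L=M_0+M_1+1$. These variables have finite
moments of all orders. With $\Phi=\log\lambda$, first order perturbation gives
\begin{equation}\label{eq:first}
\partial_r\Phi=\E\,L>1,\qquad \partial_\beta\Phi=-\E\,\varphi(L).
\end{equation}
In particular $\Phi(\cdot,\beta)$ is an increasing bijection of $\R$. We define two
analytic functions on $(0,+\infty)\times\R$ by
\begin{equation}\label{eq:theta}
\Phi\big(r(\beta,h),\beta\big)=-h,\qquad
\theta(\beta,h)=-\partial_hr(\beta,h)=\frac1{\partial_r\Phi(r(\beta,h),\beta)} .
\end{equation}
Claim $(a)$ of Theorem~\ref{thm:main} is proved for this function $\theta$ in the
appendix. Note that the condition $h\ge0$ reads $\lambda\le1$.

\section{Propagation of convexity}\label{sec:convex}

\subsection{The value function}

Define $V_N:\N\to\R$, $N\ge1$, by the backward dynamic programming formula
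\[
V_1=-\log w,\qquad V_{N+1}(i)=-\log\sum_{j\ge0}A(i,j)e^{-V_N(j)} .
\]
Thus $V_N(i)=-\log A^N(i,0)$ is the free energy of a strip of $N$ sites with $i$
backward crossings at its left boundary.

\begin{Pro}\label{pro:convex}
Every $V_N$ is convex, and $\tau$ is log-concave.
\end{Pro}

The one-step statement is the lemma below. It is a relative of Walkup's theorem on
binomial convolutions~\cite{Wal}, and the reduction to symmetric intervals in its
proof is the device used by Wang and Yeh~\cite{WY}.

\begin{Lem}\label{lem:logconcave}
Let $w$ and $v$ be positive log-concave sequences such that
$T_i=\sum_{j\ge0}\binom{i+j}{i}w(i+j)v_j$ is finite for every $i\in\N$. Then $T$ is
log-concave.
\end{Lem}

\begin{proof}
Fix $i\ge1$. We expand $T_i^2$ and $T_{i-1}T_{i+1}$ as double sums over $(j,k)$ and
compare the terms with $j+k=s$, for each $s\in\N$. For $0\le j\le s$ put
\[
x_j=\binom{i+j}{i}\binom{i+s-j}{i},\qquad
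y_j=\binom{i-1+j}{i-1}\binom{i+1+s-j}{i+1},\qquad B_j=v_jv_{s-j}.
\]
Put also $y_{s+1}=0$ and $W_j=w(i+j)w(i+s-j)$ for $-1\le j\le s+1$. It suffices to prove
\begin{equation}\label{eq:bilinear}
\sum_{j=0}^sx_jW_jB_j\ge\sum_{j=0}^sy_jW_{j-1}B_j .
\end{equation}
The sequences $B$ and $W$ are log-concave and symmetric about $s/2$. So each is a
non-negative combination of indicators of integer intervals symmetric about $s/2$,
and by bilinearity we may assume that each is such an indicator. Let $[p,q]$ be the
smaller of the two intervals, so that $0\le p\le q$ and $p+q=s$. The left side
of~\eqref{eq:bilinear} equals $\sum_{j=p}^qx_j$. The right side is at most
$\sum_{j=p}^qy_j$ if $[p,q]$ is the support of $B$, and at most $\sum_{j=p}^qy_{j+1}$
if it is the support of $W$.

For $-1\le j\le s$ let
\[
K_j=\binom{i+j}{i}\binom{i+s-j}{i+1},\qquad K'_j=\binom{i+j+1}{i}\binom{i+s-j}{i+1}.
\]
Pascal's rule gives $x_j-y_j=K_{j-1}-K_j$ and $x_j-y_{j+1}=K'_{j-1}-K'_j$ for
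$0\le j\le s$. Therefore
\begin{align*}
\sum_{j=p}^q(x_j-y_j)&=K_{p-1}-K_q=\binom{i+p-1}{i}\binom{i+q}{i}\frac{q-p+1}{i+1}\ge0,\\
\sum_{j=p}^q(x_j-y_{j+1})&=K'_{p-1}-K'_q=\binom{i+p}{i}\binom{i+q+1}{i}\frac{q-p+1}{i+1}\ge0 .
\end{align*}
This proves~\eqref{eq:bilinear} in both cases.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:convex}]
The function $V_1$ is convex. Lemma~\ref{lem:logconcave} with $v=e^{-V_N}$ shows that
$V_{N+1}$ is convex whenever $V_N$ is. Finally
$\lambda^{-N}e^{-V_N(i)}\to\tau_0\tau_i$ for every $i$, and log-concavity passes to
the limit.
\end{proof}

\subsection{A branching representation}

Row $i$ of $P$ is the law of the total offspring of $i+1$ interacting individuals.
The next lemma shows that they are at most critical when $\lambda\le1$.

\begin{Lem}\label{lem:branching}
Assume $\lambda\le1$. Let $i\in\N$, and let $(\xi_0,\dots,\xi_i)$ have the law on
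$\N^{i+1}$ that gives mass $w(i+j)\tau_j/(\lambda\tau_i)$ to each point whose
coordinates sum to $j$. Then $\xi_0+\dots+\xi_i$ has law $P(i,\cdot)$ and, for
$1\le a\le i+1$,
\[
\E(\xi_0+\dots+\xi_{a-1})\le a,\qquad \E(\xi_0+\dots+\xi_{a-1})^2\le3a^2 .
\]
\end{Lem}

\begin{proof}
The first claim holds because $\binom{i+j}{i}$ points have coordinate sum $j$.

We have $\lambda\le e^r$. For $r\ge0$ this follows from $\lambda\le1$. For $r<0$, the
entries of $e^{-r}A$ are bounded by those of the symmetric stochastic matrix
$\binom{i+j}{i}2^{-(i+j+1)}$, whose norm is at most $1$. Hence
$P(0,0)=e^r/(2\lambda)\ge1/2$.

Now condition on all the coordinates other than $\xi_k$, and let $s$ be their sum.
By the log-concavity of $w$ and $\tau$, the conditional law satisfies, for $l\in\N$,
\[
\frac{\P(\xi_k\ge l\mid\cdots)}{\P(\xi_k=l\mid\cdots)}
=\sum_{m\ge0}\frac{w(i+s+l+m)\,\tau_{s+l+m}}{w(i+s+l)\,\tau_{s+l}}
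\le\sum_{m\ge0}\frac{w(m)\tau_m}{w(0)\tau_0}=\frac1{P(0,0)}\le2 .
\]
So $\P(\xi_k\ge l\mid\cdots)\le2^{-l}$. The conditional mean of $\xi_k$ is thus at most
$1$, and its conditional second moment is at most $3$. It follows that
$\E\,\xi_k\le1$, $\E\,\xi_k^2\le3$ and $\E\,\xi_k\xi_{k'}\le1$ for $k\ne k'$.
\end{proof}

\section{Propagation of a gradient bound}\label{sec:gradient}

We now consider the linear backward recursion
\begin{equation}\label{eq:linear}
f_0=0,\qquad f_{N+1}=\id+Pf_N .
\end{equation}
Thus $f_N(i)$ is the expected sum of the first $N$ values of the crossing chain
started at $i$. The central result of the paper is the following.

\begin{Pro}\label{pro:gradient}
Assume~\eqref{eq:A} and $\lambda\le1$. Then $f_N(i+1)-f_N(i)\ge P(i,0)$ for all
$N\ge1$ and $i\in\N$.
\end{Pro}

\subsection{One-step comparisons}

For $n\in\N$ set
\[
\rho(n)=\frac{w(n+1)}{w(n)},\qquad b_n=\log\frac{\rho(n)}{\rho(n+1)},\qquad
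\kappa_n=\log\frac{n+2}{n+1}.
\]
With $n=i+j$, we have
\begin{equation}\label{eq:rows}
\frac{A(i+1,j)}{A(i,j)}=\frac{(n+1)\rho(n)}{i+1},\qquad
\frac{A(i,j+1)}{A(i+1,j)}=\frac{i+1}{j+1}.
\end{equation}
The first ratio is multiplied by $e^{\kappa_n-b_n}$ when $j$ increases by one. So
$\kappa_n$ measures the entropic attraction between neighbouring edges, and $b_n$
their energetic repulsion.

\begin{Lem}\label{lem:b}
Either $b_n\le\kappa_n$ for every $n\in\N$, or there is a constant $b>0$ such that
\begin{equation}\label{eq:b}
\min(b,\kappa_n)\le b_n\le\max(b,\kappa_n),\qquad n\in\N .
\end{equation}
\end{Lem}

In the Domb--Joyce model $b_n=2\beta$ for all $n$, and one simply takes $b=2\beta$.

\begin{proof}
We have
\[
b_n=\beta\int_{n+1}^{n+2}\!\int_0^1\varphi''(x+s)\,ds\,dx,\qquad
\kappa_n=\int_{n+1}^{n+2}\frac{dx}x .
\]
By~\eqref{eq:A}, $b_n$ is positive and non-increasing. Moreover
$x\varphi''(x+s)=\frac{x}{x+s}\,(x+s)\varphi''(x+s)$ is non-decreasing in $x$. So
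$b_n/\kappa_n$ is a weighted average over $[n+1,n+2]$ of a fixed non-decreasing
function, and it is non-decreasing in $n$. If the first alternative fails, let $m$ be
the smallest index with $b_m>\kappa_m$ and put $b=b_m$. Then $b\le b_n\le\kappa_n$ for
$n<m$, and $\kappa_n\le b_n\le b$ for $n\ge m$.
\end{proof}

When~\eqref{eq:b} holds, we put $\gamma=e^{-b}$ and
\[
\mathcal K=\Big\{f:\N\to\R\ :\ 0\le f(j)-f(j-1)\le\frac1{1-\gamma^{j}}\ \text{ for all }j\ge1\Big\}.
\]
Functions in $\mathcal K$ grow at most linearly, so $Pf$ is finite for $f\in\mathcal K$.

\begin{Lem}\label{lem:onestep}
Assume~\eqref{eq:b} and $\lambda\le1$. For all $f\in\mathcal K$ and $i\in\N$,
\[
(a)\quad Pf(i+1)-Pf(i)\ge P(i,0)-1,\qquad\qquad
(b)\quad Pf(i+1)-Pf(i)\le\frac{\gamma^{i+1}}{1-\gamma^{i+1}} .
\]
\end{Lem}

\begin{proof}
Fix $i$, and write $a=i+1$ and $n=i+j$. In each part we move the mass of one row
downward until (LR) shows that it lies below the other row. We then bound the cost
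of the move.

\smallskip
\noindent$(a)$ Let $J$ have law $P(i,\cdot)$. Given $J$, let $\widehat J=J$ with
probability $\gamma^J$, and $\widehat J=J-1$ otherwise. Then $\widehat J\in\N$ and
\[
\P(\widehat J=j)=P(i,j)\gamma^j+P(i,j+1)(1-\gamma^{j+1}).
\]
By~\eqref{eq:rows},
\[
\frac{\P(\widehat J=j)}{P(i+1,j)}=\frac{a\,\tau_{i+1}}{\tau_i}
\left(\frac{\gamma^j}{(n+1)\rho(n)}+\frac{\tau_{j+1}}{\tau_j}\cdot\frac{1-\gamma^{j+1}}{j+1}\right).
\]
When $j$ increases by one, the first term in the bracket is multiplied by
$e^{b_n-b-\kappa_n}$, which is at most $1$ by~\eqref{eq:b}. The second term is a
product of two positive non-increasing sequences, by Proposition~\ref{pro:convex}.
So (LR) gives
\[
Pf(i+1)\ge\E f(\widehat J)=Pf(i)-\sum_{j\ge1}P(i,j)(1-\gamma^j)\big(f(j)-f(j-1)\big).
\]
Since $f\in\mathcal K$, the last sum is at most $1-P(i,0)$.

\smallskip
\noindent$(b)$ {\sc Step 1} (Removing one family). Let $(\xi_0,\dots,\xi_a)$ be given by
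Lemma~\ref{lem:branching} for row $i+1$. Put $J=\xi_0+\dots+\xi_{a-1}$ and
$J'=J+\xi_a$. Then $J'$ has law $P(i+1,\cdot)$, and
\begin{equation}\label{eq:joint}
\P(J=j,\ J'=j')=\binom{i+j}{i}\frac{w(a+j')\tau_{j'}}{\lambda\tau_{i+1}},\qquad0\le j\le j' .
\end{equation}
Let $t=\max(1-ab,0)$ and $\eta=(1-t)/a=\min(b,1/a)$. Using an independent coin, let
$\widetilde J=J$ with probability $t$, and $\widetilde J=J'$ otherwise. We compute
the law of $\widetilde J$ from~\eqref{eq:joint}, separating the term $j'=j$ and using
$\binom{a+j}{a}=\binom{i+j}{i}(1+j/a)$. This gives
\[
\frac{\P(\widetilde J=j)}{P(i,j)}=\frac{\tau_i}{\tau_{i+1}}
\left(\rho(n)(1+\eta j)+t\sum_{k\ge1}\frac{w(n+1+k)}{w(n)}\cdot\frac{\tau_{j+k}}{\tau_j}\right).
\]
Each term of the series is non-increasing in $j$, by the log-concavity of $w$ and
$\tau$. Next, $\eta/(1+\eta j)\le\min\big(b,1/(n+1)\big)$, so that by~\eqref{eq:b}
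\[
\log\frac{1+\eta(j+1)}{1+\eta j}\le\min(b,\kappa_n)\le b_n .
\]
Hence $\rho(n)(1+\eta j)$ is non-increasing in $j$ as well. By (LR),
$\E f(\widetilde J)\le Pf(i)$, that is,
\begin{equation}\label{eq:cost}
Pf(i+1)-Pf(i)\le t\,\E\big(f(J')-f(J)\big).
\end{equation}

\noindent{\sc Step 2} (Cost of the removal). Put $x=ab$. If $x\ge1$, then $t=0$ and
$(b)$ follows from~\eqref{eq:cost}. Assume $x<1$. Since
$\sum_{l<j}\binom{i+l}{i}=\binom{i+j}{i+1}=\frac ja\binom{i+j}{i}$,
formula~\eqref{eq:joint} yields
\[
\P(J<j\le J')=\frac ja\,\P(J=j),\qquad j\ge1 .
\]
Consequently, as $f\in\mathcal K$,
\[
\E\big(f(J')-f(J)\big)=\sum_{j\ge1}\big(f(j)-f(j-1)\big)\P(J<j\le J')
\le\frac1x\sum_{j\ge1}\frac{bj}{1-e^{-bj}}\,\P(J=j).
\]
The classical bounds $1\le u\coth u\le1+u^2/3$, applied with $u=y/2$, give
\begin{equation}\label{eq:coth}
\frac y{1-e^{-y}}\le1+\frac y2+\frac{y^2}{12},\qquad\frac y{e^y-1}\ge1-\frac y2,\qquad y>0 .
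\end{equation}
By Lemma~\ref{lem:branching}, $\E(bJ)\le x$ and $\E(bJ)^2\le3x^2$. Combining this
with~\eqref{eq:cost} and~\eqref{eq:coth}, we obtain
\[
Pf(i+1)-Pf(i)\le\frac{1-x}{x}\Big(1+\frac x2+\frac{x^2}4\Big)
=\frac1x\Big(1-\frac x2-\frac{x^2}4-\frac{x^3}4\Big)\le\frac1{e^x-1}
=\frac{\gamma^{a}}{1-\gamma^{a}} .\qedhere
\]
\end{proof}

\subsection{Backward induction and passage to the limit}

\begin{proof}[Proof of Proposition~\ref{pro:gradient}]
Suppose first that~\eqref{eq:b} holds. We have $f_0\in\mathcal K$. If
$f_N\in\mathcal K$, then~\eqref{eq:linear} and Lemma~\ref{lem:onestep} give
\[
P(i,0)\le f_{N+1}(i+1)-f_{N+1}(i)\le1+\frac{\gamma^{i+1}}{1-\gamma^{i+1}}
=\frac1{1-\gamma^{i+1}},\qquad i\in\N .
\]
So $f_{N+1}\in\mathcal K$, and the claim follows by induction.

Otherwise $b_n\le\kappa_n$ for all $n$, by Lemma~\ref{lem:b}. Then
$P(i,j)/P(i+1,j)$ is non-increasing in $j$ by~\eqref{eq:rows}. By (LR), $P$ preserves
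non-decreasing functions, and by induction the increments of $f_N$ are at least $1$
for $N\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(b)$]
Fix $\beta>0$ and $h\ge0$. All quantities are evaluated at $r=r(\beta,h)$, so that
$\lambda=e^{-h}\le1$.

\smallskip
\noindent{\sc Step 1} (Infinite horizon). Define
\[
g(i)=\tfrac12\big(i+\partial_r\log\tau_i\big),\qquad i\in\N .
\]
Since $\partial_r\tau\in\ell^2(\N)$, we have $g\in L^2(\pi)$. Differentiate
$\lambda\tau_i=\sum_jA(i,j)\tau_j$ in $r$, using $\partial_rA(i,j)=(i+j+1)A(i,j)$,
and divide by $\lambda\tau_i$. This gives $\partial_r\Phi+2g(i)-i=i+1+2Pg(i)$, that is,
\[
g=\id+Pg-m,\qquad\text{where } m=\tfrac12(\partial_r\Phi-1).
\]
By iteration, $g=f_N+P^Ng-Nm$. As $P^Ng$ converges pointwise to a constant,
Proposition~\ref{pro:gradient} yields
\[
g(i+1)-g(i)=\lim_{N\to+\infty}\big(f_N(i+1)-f_N(i)\big)\ge P(i,0)>0 .
\]

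\noindent{\sc Step 2} (A covariance formula). By~\eqref{eq:first} and~\eqref{eq:theta},
$\partial_\beta r=c$, where $c=\E\,\varphi(L)/\E\,L$. Hence
\[
\partial_\beta(1/\theta)=\partial_r\partial_\beta\Phi+c\,\partial_r^2\Phi
=-\partial_r\,\E\big(\varphi(L)-cL\big),
\]
where $c$ is held fixed in the last derivative. The last expectation has the form
$\langle\tau,A'\tau\rangle/\lambda$ for an analytic family $A'$ of Hilbert--Schmidt
matrices, so it may be differentiated term by term. We have
\[
\partial_r\log\frac{\tau_iA(i,j)\tau_j}{\lambda}=2g(i)+2g(j)-2m .
\]
The variable $\varphi(L)-cL$ is centered, and the pair $(M_0,M_1)$ is exchangeable.
Therefore
\[
\partial_\beta(1/\theta)=-4\,\E\big[(\varphi(L)-cL)\,G(L)\big],\qquad
\text{where } G(l)=\E\big(g(M_0)\mid L=l\big).
\]
Let $\P^*$ be the size-biased probability, $d\P^*=\theta L\,d\P$. Under $\P^*$ the mean
of $\varphi(L)/L$ is $c$, so the last formula becomes
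\begin{equation}\label{eq:cov}
\partial_\beta\theta=4\,\theta\;\mathrm{Cov}^*\Big(\frac{\varphi(L)}L,\ G(L)\Big).
\end{equation}

\noindent{\sc Step 3} (Sign of the covariance). We use Efron's argument~\cite{Efr}. The
sequence $\alpha_i=\tau_i/i!$ is log-concave by Proposition~\ref{pro:convex}. Given
$L=n+1$, the law of $M_0$ is proportional to $\alpha_i\alpha_{n-i}$, $0\le i\le n$.
The ratio $\alpha_{n-i}/\alpha_{n+1-i}$, set to $0$ at $i=n+1$, is non-increasing in
$i$. By (LR) on $\{0,\dots,n+1\}$ and Step~1, $G$ is non-decreasing. It is not
constant, since $G(2)-G(1)=\frac12(g(1)-g(0))>0$. Finally, $\varphi(l)/l$ is strictly
increasing by~\eqref{eq:ratio}, and $L$ takes every positive integer value with
positive probability. So the covariance in~\eqref{eq:cov} is positive.
\end{proof}

\subsection{Applications}

Because Theorem~\ref{thm:main} holds for every drift, it also compares large
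deviations in the model without drift. It further shows that pulling the polymer
lowers its density of self-intersections.

\begin{Cor}
Assume~\eqref{eq:A}.

\smallskip
\noindent$(a)$ For $\theta(\beta,0)<v<1$, the limit
$I_\beta(v)=-\lim_n\frac1n\log\Q_n^{\beta,0}(|S_n|\ge vn)$ exists. If $\beta<\beta'$ and
$\theta(\beta',0)<v<1$, then $I_{\beta'}(v)<I_\beta(v)$.

\smallskip
\noindent$(b)$ Under $\Q_n^{\beta,h}$, $H_n/n$ converges in probability to a constant,
which is a strictly decreasing function of $h\ge0$.
\end{Cor}

\begin{proof}
$(a)$ By Proposition~\ref{pro:lln} below, the limiting logarithmic moment generating
function of $|S_n|$ under $\Q_n^{\beta,0}$ is, for $h\ge0$,
\[
\Lambda_\beta(h)=r(\beta,0)-r(\beta,h)=\int_0^h\theta(\beta,s)\,ds .
\]
It is convex, and the straight path shows that $\Lambda_\beta(h)\ge h-\log2$. Hence
$\theta(\beta,h)\to1$ as $h\to+\infty$, and every $v\in(\theta(\beta,0),1)$ is the slope
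of $\Lambda_\beta$ at some $h>0$. Chernoff's bound and the usual exponential tilting
give $I_\beta(v)=\max_{h\ge0}(hv-\Lambda_\beta(h))$, with the maximum attained at that
point. By Theorem~\ref{thm:main}$(b)$, $\Lambda_{\beta'}>\Lambda_\beta$ on $(0,+\infty)$.
Evaluating at the maximizer for $\beta'$ proves the claim.

\smallskip
\noindent$(b)$ By Proposition~\ref{pro:lln} the limit is $\partial_\beta r(\beta,h)$, and
$\partial_h\partial_\beta r=-\partial_\beta\theta<0$.
\end{proof}

\subsection{A counter-example}\label{sec:counter}

In the Domb--Joyce model, $P$ does not preserve non-decreasing functions, whatever
the values of $r$ and $\beta>0$. Indeed, $\binom{i+j}{i}\le(i+1)^j$, so the
log-concavity of $w$ and $\tau$ gives
\[
\frac{P(i,j)}{P(i,0)}\le\Big((i+1)\rho(i)\frac{\tau_1}{\tau_0}\Big)^j,\qquad
\text{with }\rho(i)=\tfrac12e^{r-2\beta(i+1)} .
\]
Hence $P(i,0)\to1$ as $i\to+\infty$. For the non-decreasing function
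$f=\mathbf 1_{\{j\ge1\}}$, the function $Pf$ is therefore positive and tends to $0$.
Moreover $\id+P(Cf)$ is not monotone when the constant $C$ is large. So
Lemma~\ref{lem:onestep}$(a)$ is false without an upper bound on the increments of $f$.

\appendix
\section{Appendix: free energy and law of large numbers}

The following proposition contains Theorem~\ref{thm:main}$(a)$. Results of this type
are known~\cite{GH,IV}. The proof combines Knight's description of edge
crossings~\cite{Kni} with the unfolding of Hammersley and Welsh~\cite{HW}.

\begin{Pro}\label{pro:lln}
Assume~\eqref{eq:A}. For $\beta>0$ and $h>-\beta\varphi(2)/2$,
\begin{equation}\label{eq:free}
\lim_{n\to+\infty}\frac1n\log\E\,e^{-\beta H_n+h|S_n|}=-r(\beta,h).
\end{equation}
If $h\ge0$, then $|S_n|/n\to\theta(\beta,h)$ and $H_n/n\to\partial_\beta r(\beta,h)$ in
$\Q_n^{\beta,h}$-probability.
\end{Pro}

\begin{proof}
We write $H(\omega)$ for the energy of a nearest-neighbour path
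$\omega=(\omega_0,\dots,\omega_n)$.

\smallskip
\noindent{\sc Step 1} (Bridges). Call $\omega$ a {\em bridge} if
$0=\omega_0\le\omega_k\le\omega_n$ for all $k$. Let
\[
Y_n=\sum_{\omega\text{ bridge with $n$ steps}}2^{-(n+1)}e^{-\beta H(\omega)+h(\omega_n+1)} .
\]
Joining two bridges by one step to the right gives $Y_{n+k+1}\ge Y_nY_k$. So
$\frac1n\log Y_n$ converges.

Take a bridge with $\omega_n=d-1$ and add a last step to $d$. Let $m_x$ be the number of
steps from $x$ to $x-1$, so that $m_0=m_d=0$. The path leaves a site
$x\in\{0,\dots,d-1\}$ exactly $m_x$ times to the left and $m_{x+1}+1$ times to the
right, and its last departure is to the right. The local time of the bridge at $x$ is
thus $m_x+m_{x+1}+1$. Every choice of the order of the other departures, at every
site, corresponds to exactly one path. So there are
$\prod_{x=0}^{d-1}\binom{m_x+m_{x+1}}{m_x}$ bridges with given $(m_x)$, and for every $r\in\R$
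\[
\sum_{n\ge0}Y_n\,e^{r(n+1)}=\sum_{d\ge1}e^{hd}A^d(0,0).
\]
Since $\lambda^{-d}A^d(0,0)\to\tau_0^2>0$, this series converges if and only if
$r<r(\beta,h)$. Hence $\frac1n\log Y_n\to-r(\beta,h)$, which gives the lower bound
in~\eqref{eq:free}.

\smallskip
\noindent{\sc Step 2} (Unfolding). Let $\omega$ be a path with $n\ge1$ steps started
at $0$. Replacing $\omega$ by $-\omega$ if necessary, we assume that its first visit to
its minimum precedes its last visit to its maximum. Let $\sigma$ be the time of that
last visit, and let $x=\omega_\sigma$. If $\sigma<n$, reflect
$(\omega_k)_{k>\sigma}$ about $x$.

Before the reflection, this piece visits the sites $x-D,\dots,x-1$ for some $D\ge1$,
all of which are also visited up to time $\sigma$. After the reflection, it visits
$x+1,\dots,x+D$, none of which is. By convexity,
$\varphi(k+l)\ge\varphi(k)+\varphi(l)+\varphi(2)$ for $k,l\ge1$. So the energy decreases
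by at least $D\varphi(2)$. The range increases by $D$, and $\omega_n-\omega_0$ increases
by at most $2D$. The first minimum still precedes the last maximum.

We repeat the operation until the path ends at its maximum. The successive values of
$D$ are strictly decreasing and their sum is at most $n$, so there are at most
$\sqrt{2n}$ reflections. We then pass to the reversed path $k\mapsto-\omega_{n-k}$,
which starts at its minimum, and apply the same procedure to it. After a translation
we obtain a bridge $\widetilde\omega$. In terms of the original path $\omega$, it satisfies
\[
\widetilde\omega_n\ge|\omega_n|,\qquad
H(\omega)\ge H(\widetilde\omega)+\tfrac12\varphi(2)\big(\widetilde\omega_n-|\omega_n|\big).
\]
For $h>-\beta\varphi(2)/2$ it follows that
$-\beta H(\omega)+h|\omega_n|\le-\beta H(\widetilde\omega)+h\widetilde\omega_n$.
The path $\omega$ is determined by $\widetilde\omega$, a sign and the two sets of
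reflection times. So each bridge has at most $2(n+1)^{2\sqrt{2n}}=e^{o(n)}$ preimages.
With Step~1, this gives the upper bound in~\eqref{eq:free}.

\smallskip
\noindent{\sc Step 3} (Concentration). The limit~\eqref{eq:free} holds on an open set of
parameters $(\beta,h)$ and is differentiable there. By Chernoff's bound, under the
probability with density proportional to $e^{-\beta H_n+h|S_n|}$, the variables
$|S_n|/n$ and $H_n/n$ converge in probability to $-\partial_hr=\theta$ and
$\partial_\beta r$. For $h\ge0$ we have $e^{hS_n}\le e^{h|S_n|}$ and, by symmetry,
$\E\,e^{-\beta H_n+hS_n}\ge\frac12\E\,e^{-\beta H_n+h|S_n|}$. So $\Q_n^{\beta,h}$ is at
most twice that probability, and the same limits hold under $\Q_n^{\beta,h}$.
\end{proof}

\end{document}
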